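\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{myprop}{Proposition}
\newtheorem{mycoro}{Corollary}
\newtheorem{mylemma}{Lemma}
\newtheorem{myremark}{Remark}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{Computing Sums over the Gaussian Multiple-Access Channel beyond Lattice Coding and Joint Decoding: A Rate-Splitting Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In compute-and-forward and two-way relaying, a relay recovers the sum of $K$ messages sent over a Gaussian multiple-access channel. The benchmark rate is obtained by decoding all messages at low Signal-to-Noise Ratio (SNR), by lattice coding at high SNR, and by time sharing in between. Whether this benchmark is the capacity at low and medium SNR has remained open. In this paper, we answer the question in the negative. Each message is split into many short parts, which all users encode with one common dictionary, and the relay learns the parts without learning who sent them. Firstly, for every $K\geq2$, we show that the benchmark is strictly exceeded at every per-user SNR $0<P\leq e-1/K$. For the symmetric two-way relay channel, this covers all SNRs up to $3.46$ dB. Secondly, for many users with a fixed total power, we derive a closed-form achievable rate that exceeds the benchmark at every total power, by up to $11\%$.
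\end{abstract}

\section{Introduction}
\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
Any $K\geq2$, total power $x\leq2$ & Gain over joint decoding of at least $c\,x^3\ln K/\ln(4K/x)$\\
\hline
Any $K\geq2$, per-user power $P\leq e-1/K$ & Time sharing between lattice coding and joint decoding is strictly suboptimal\\
\hline
$K\to\infty$, total power $x\leq3.69$ & $\frac18\left[x+2\ln(1+x)+\frac{x}{1+x}\right]$ is achievable\\
\hline
\end{tabular}
\caption{Summary of results. Rates are in nats and multiplied by $K$; $c>0$ is an absolute constant.}
\label{tab:summary}
\end{table*}

A relay often needs only the sum of the messages that reach it. In two-way relaying, for instance, each terminal recovers the other's message from the sum and its own message \cite{Zhang06}. Since the wireless channel adds the transmitted signals, computing the sum can be cheaper than decoding every message. This is the basis of compute-and-forward \cite{Nazer11}.

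Two schemes are standard when $K$ users have equal power $P$ and the noise has unit variance. Nested lattice codes achieve the rate $\frac12\ln(\frac1K+P)$ \cite{Wilson10,Nam10,Nazer11}. This approaches the cut-set bound $\frac12\ln(1+P)$ at high SNR, but is not even positive at low SNR. Joint decoding of all messages achieves $\frac1{2K}\ln(1+KP)$, which meets the cut-set bound to first order as $P\to0$. For $K=2$, Wilson, Narayanan, Pfister and Sprintson \cite{Wilson10} combined the two. They use joint decoding below $-0.66$ dB, lattice coding above $3.46$ dB, and time sharing in between. The capacity itself was left open. Later, linear codes with discrete inputs were found to outperform each of the two pure schemes near the SNR where their rates cross \cite{Lim18}.

We know of no scheme that exceeds the time-sharing rate throughout this range, or that exceeds joint decoding at arbitrarily low SNR. The obstacle is one of energy efficiency. A lattice code makes many message tuples produce the same received signal, but spends too much energy per bit to be useful at low SNR. Hence, our objective is to decide whether the relay can ever do better there than to decode everything. Table~\ref{tab:summary} lists the findings, which are as follows.
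\begin{itemize}
\item For every $K\geq2$, we show that joint decoding is strictly suboptimal however small the SNR is, and we lower-bound the gain (Proposition~\ref{prop:single}). The scheme computes the bitwise XOR of the messages.
\item We deduce that time sharing is strictly suboptimal wherever it is used, and that lattice coding is still suboptimal slightly beyond the SNR at which it takes over (Corollary~\ref{cor:ts}). The same holds for the exchange rate of the two-way relay channel (Corollary~\ref{cor:twrc}).
\item For many users with a fixed total power, we give a multi-layer design whose rate has a closed form (Proposition~\ref{prop:multi}).
\end{itemize}
These are achievability results. They settle the optimality of the benchmark, but do not determine the capacity.

Section~\ref{sec:model} describes the channel, the benchmark and the proposed scheme. Section~\ref{sec:single} analyzes one layer for any number of users, and Section~\ref{sec:multi} analyzes multiple layers for many users. Section~\ref{sec:compare} compares the rates, and Section~\ref{sec:conclusion} closes with open questions.

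Notations: Vectors are in bold and $\|\cdot\|$ is the Euclidean norm. Rates are in nats per real channel use. We write $C(x)\triangleq\frac12\ln(1+x)$, $h(a)\triangleq-a\ln a-(1-a)\ln(1-a)$ and $(a)_+\triangleq\max(a,0)$. The binary field is $\mathbb F_2$.

\section{System Model}\label{sec:model}
We consider $K\geq2$ users and one relay. In $n$ channel uses the relay observes
\begin{equation}
\by=\mathbf x_1+\cdots+\mathbf x_K+\bz,\qquad \bz\sim\mathcal N(\mathbf0,\mathbf I_n).
\end{equation}
The messages $m_1,\dots,m_K$ are independent and uniform on a finite abelian group $\mathbb G$, which is part of the code design. The codeword $\mathbf x_i$ is a function of $m_i$ and satisfies $\|\mathbf x_i\|^2\leq nP$. The relay must output $m_1+\cdots+m_K$, and the rate is $\frac1n\ln|\mathbb G|$.

The computation capacity $R_K^*(P)$ is the supremum of the rates achievable with vanishing average error probability. It is convenient to use the total power $x\triangleq KP$ and
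\begin{equation}
F_K(x)\triangleq KR_K^*(x/K).
\end{equation}
Revealing all messages but one to the relay gives $R_K^*(P)\leq C(P)$. Time sharing two codes, with the product of their groups, shows that $F_K$ is concave. It is therefore continuous for $x>0$. Both facts remain true if only the groups $\mathbb F_2^k$ are allowed.

\subsection{Conventional Schemes}
Joint decoding gives $F_K(x)\geq C(x)$. The lattice rate of \cite{Nazer11}, with all channel gains and equation coefficients equal to one, gives $F_K(x)\geq\frac K2\ln\frac{1+x}K$. The line $\frac{1+x}{2e}$ is tangent to the first curve at $x=e-1$ and to the second at $x=Ke-1$. Thus time sharing with power control yields the benchmark
\begin{equation}\label{eq:ts}
F_K^{ts}(x)=\begin{cases}
C(x), & x\leq e-1,\\
\frac{1+x}{2e}, & e-1\leq x\leq Ke-1,\\
\frac K2\ln\frac{1+x}K, & x\geq Ke-1.
\end{cases}
\end{equation}

\subsection{Rate-Splitting with a Common Dictionary}
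The scheme has an inner code of length $n$ and an outer linear code. The inner code has $B$ layers. Layer $b$ is specified by a power $x_b>0$, an energy $E_b>0$ and a size $M_b\geq K$, which is a power of two. The powers satisfy $\sum_bx_b=x$. These parameters stay fixed as $n\to\infty$.

Layer $b$ consists of
\begin{equation}
L_b\triangleq\left\lfloor\frac{nx_b}{KE_b}\right\rfloor
\end{equation}
sections. Each of these sections contains $M_b$ columns $\ba_j\sim\mathcal N(\mathbf0,\frac{E_b}n\mathbf I_n)$, labelled by the binary strings of length $\log_2M_b$. All columns are independent, and \emph{all users employ the same columns}. We write $b(j)$ for the layer of column $j$, and $\ba(S)\triangleq\sum_{j\in S}\ba_j$ for a set $S$ of columns.

Each user splits its inner input into one label per section and sends the sum of the selected columns. Its expected energy is $\sum_bL_bE_b\leq nP$. In the analysis of the inner code, the labels are independent and uniform, and probabilities are taken over the labels, the columns and the noise.

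\emph{Decoding:} The relay finds a set $\hat T$, with exactly $K$ distinct columns in each section, that minimizes $\|\by-\ba(\hat T)\|$. In each section it outputs the XOR of the $K$ labels. A \emph{section error} occurs if this differs from the XOR of the transmitted labels.

Users may collide on a column. Let $u_j$ be the number of users that select column $j$. Let $T$ be the set of selected columns, completed to $K$ distinct columns per section by a fixed rule that depends only on the labels. Then
\begin{equation}\label{eq:y}
\by=\ba(T)+\bz+\bv,\qquad \bv\triangleq\sum_j(u_j-1_{\{j\in T\}})\ba_j.
\end{equation}
Within one section, $\sum_j(u_j-1_{\{j\in T\}})^2=\sum_ju_j(u_j-1)$, whose mean is $K(K-1)/M_b$. Let $M\triangleq\min_bM_b$. A section contains a collision with probability at most $K^2/M$, and
\begin{equation}\label{eq:kappa}
\mathbb E\|\bv\|^2\leq n\kappa^2,\qquad \kappa\triangleq\sqrt{xK/M}.
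\end{equation}
Given the labels, $\bv$ is an isotropic Gaussian vector. By the law of large numbers, $\|\bv\|^2/n$ therefore converges in probability to $\sum_bx_b(K-1)/M_b\leq\kappa^2$.

\underline{\emph{Connection with \cite{Joseph12,Polyanskiy17,Zadik19,Fengler21,Mergen06}}}: The inner code is a sparse superposition code with least-squares decoding, due to Joseph and Barron \cite{Joseph12}. Sharing a codebook and decoding up to a permutation, which saves about $\ln K!$ nats, is the idea of unsourced random access \cite{Polyanskiy17}. The two were combined in \cite{Fengler21}. Our union bound over missed and false columns follows \cite{Joseph12,Polyanskiy17,Zadik19}. Using common waveforms to obtain a symmetric function of the users' data goes back to type-based multiple access \cite{Mergen06}. In random access, the sections must be stitched back into messages, and the redundancy needed for this takes back the saving. Here they are never stitched, so the saving is collected in every section and adds up to a positive rate.

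\section{A Single Layer with Any Number of Users}\label{sec:single}
We first give three lemmas that hold for any number of layers, and then specialize them to $B=1$.

\subsection{Preliminary Calculations}
The first lemma removes the residual section errors with a linear code shared by all users, as in \cite{Korner79,Nazer07}.

\begin{mylemma}\label{lem:outer}
Suppose that, for each $b$, the section error probability averaged over layer $b$ has limit superior at most $\delta_b\leq\frac12$ as $n\to\infty$. Then
\begin{equation}
F_K(x)\geq\sum_{b=1}^B\frac{x_b}{E_b}\left[(1-\delta_b)\ln M_b-h(\delta_b)\right],
\end{equation}
and groups of the form $\mathbb F_2^k$ suffice.
\end{mylemma}
\emph{Proof:} see Appendix A. \hfill$\Box$

Fix $T$. An \emph{error pattern} is a pair $(S,S')$ with $S\subseteq T$ and $S'\cap T=\emptyset$, such that $S$ and $S'$ have equally many columns in each section. The decoder produces the pattern $(T\setminus\hat T,\hat T\setminus T)$.

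If $S$ has $t_b$ columns in layer $b$, its \emph{type} is $(p_1,\dots,p_B)$ with $p_b\triangleq t_bE_b/n\in[0,x_b]$, and its \emph{power} is $p(S)\triangleq\sum_bp_b$. The number of types is polynomial in $n$. With $E\triangleq\min_bE_b$, define
\begin{equation}
\gamma_K\triangleq\frac{\ln K!}K,\quad \lambda_b\triangleq\ln M_b-\gamma_K,\quad H(p)\triangleq\frac xE\,h\!\left(\frac px\right).
\end{equation}
We will use the elementary bounds
\begin{equation}\label{eq:gamma}
\max\{\tfrac12\ln K,\ \ln K-1\}\leq\gamma_K\leq\ln K.
\end{equation}

\begin{mylemma}\label{lem:count}
For a type with power $p$, there are at most $e^{nH(p)}$ sets $S$. The number of error patterns of this type is at most
\begin{equation}
\exp\Big(n\Big[2H(p)+\sum_b\frac{p_b\lambda_b}{E_b}\Big]\Big).
\end{equation}
\end{mylemma}
\emph{Proof:} see Appendix B. \hfill$\Box$

The appearance of $\lambda_b$ instead of $\ln M_b$ is the source of the gain. A column carries $\ln M_b$ nats of its user's message, but uses only $\lambda_b$ nats of the sum capacity.

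\begin{mylemma}\label{lem:coarse}
Let $0<x\leq4$ and $p_0>0$. Write $\bar p\triangleq\min(p,x-p)$ and
\begin{equation}
\Delta(p)\triangleq8\sqrt{\bar pH(p)}+2H(p).
\end{equation}
Suppose that every $(p_1,\dots,p_B)\in\prod_b[0,x_b]$ with $p=\sum_bp_b\geq p_0$ satisfies
\begin{equation}\label{eq:cond}
\sum_b\frac{p_b\lambda_b}{E_b}+\Delta(p)+2\kappa<C(p).
\end{equation}
Then $\Pr[p(T\setminus\hat T)\geq p_0]\to0$ as $n\to\infty$.
\end{mylemma}
\emph{Proof:} see Appendix C. \hfill$\Box$

\subsection{Rate Gain over Joint Decoding}
\begin{myprop}\label{prop:single}
There is an absolute constant $c>0$ such that, for all $K\geq2$ and $0<x\leq2$,
\begin{equation}\label{eq:single}
F_K(x)\geq C(x)+c\,x^3\,\frac{\ln K}{\ln(4K/x)}.
\end{equation}
This rate is achievable for the bitwise XOR of the messages.
\end{myprop}
\emph{Proof:} see Appendix D. \hfill$\Box$

\begin{myremark}
\textbf{(Why the gain survives at any SNR:)} Ignoring the identities of the users increases the rate by a fraction of order $\gamma_K/\ln M$. Keeping $M$ finite causes section errors and requires a back-off from $C(x)$. However, when all sections are decoded together, both losses decay as a negative power of $M$. For each $x$, the gain therefore exceeds the losses once $M$ is large enough. We have not optimized $c$, and the gain guaranteed for two users is numerically very small.
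\end{myremark}

\subsection{Suboptimality of Time Sharing}
\begin{mycoro}\label{cor:ts}
For every $K\geq2$, there is $s_K>0$ such that
\begin{equation}
F_K(x)>F_K^{ts}(x)\quad\text{for all }0<x\leq Ke-1+s_K.
\end{equation}
\end{mycoro}
\emph{Proof:} For $x\leq e-1$, this is Proposition~\ref{prop:single}. For larger $x$, consider the concave function $D(x)\triangleq F_K(x)-\frac{1+x}{2e}$. Proposition~\ref{prop:single} gives $D_0\triangleq D(e-1)>0$.

The lattice curve is tangent to $\frac{1+x}{2e}$ at $Ke-1$, and beyond that point its second derivative is at least $-1$. Hence $D(Ke-1+s)\geq-s^2$ for $0<s\leq1$. Any $x\in[e-1,Ke-1+\frac s2]$ is a convex combination of $e-1$ and $Ke-1+s$, with weight at least $\frac s{2Ke}$ on the former. Thus
\begin{equation*}
D(x)\geq\frac{D_0s}{2Ke}-s^2,
\end{equation*}
which is positive for small $s$. Since $F_K^{ts}(x)\leq\frac{1+x}{2e}$, the claim follows. \hfill$\Box$

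In the symmetric two-way relay channel of \cite{Wilson10}, two terminals without a direct link exchange messages. They first use the above channel $n$ times. The relay then broadcasts for $n$ channel uses, with power $P$ and unit noise variance at each terminal. The exchange rate is the number of nats per message divided by $n$.

\begin{mycoro}\label{cor:twrc}
For every $0<P\leq e-\frac12$, the exchange capacity is strictly larger than $\frac12F_2^{ts}(2P)$.
\end{mycoro}
\emph{Proof:} At any rate below $R_2^*(P)$, the relay can compute $m_1+m_2$. Since $R_2^*(P)\leq C(P)$, it can also deliver this sum to both terminals, which subtract their own messages. Now apply Corollary~\ref{cor:ts}. \hfill$\Box$

\section{Multiple Layers with Many Users}\label{sec:multi}
When $K$ is large, $\gamma_K$ can be a constant fraction of $\ln M_b$. It then pays to use layers with different sizes and energies. We stack them as in rate-splitting multiple access \cite{Rimoldi96}, so that each layer takes its own increment of the sum capacity.

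\begin{myprop}\label{prop:multi}
For every $x>0$, we have $\liminf_{K\to\infty}F_K(x)\geq F^{rs}(x)$, where
\begin{equation}\label{eq:rs}
F^{rs}(x)\triangleq\int_1^{1+x}\max\left\{\frac18\Big(1+\frac1w\Big)^2,\ \frac1{2e}\right\}dw.
\end{equation}
Explicitly, let $x_0\triangleq(2e^{-1/2}-1)^{-1}-1\approx3.693$. Then
\begin{equation}\label{eq:closed}
F^{rs}(x)=\frac18\left[x+2\ln(1+x)+\frac x{1+x}\right],\quad x\leq x_0,
\end{equation}
and $F^{rs}(x)=F^{rs}(x_0)+\frac{x-x_0}{2e}$ for $x\geq x_0$.
\end{myprop}
\emph{Proof:} see Appendix E. \hfill$\Box$

\begin{myremark}
\textbf{(The two constraints on a layer:)} Let $w$ be the power of the noise and of all layers up to layer $b$. The sum capacity allows $\ln M_b-\ln K\approx E_b/(2w)$. Moreover, the decoder must find all $K$ columns of almost every section. Once the interference has been removed, this is possible if
\begin{equation*}
\sqrt{2\ln M_b}+\sqrt{2\ln K}<\sqrt{E_b}
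\end{equation*}
with some margin, which is the threshold for exact support recovery in unit Gaussian noise \cite{Butucea18}. Making both constraints tight gives $\ln M_b/E_b=\frac18(1+\frac1w)^2$. Joint decoding obtains only $\frac1{2w}$ from the same unit of power.
\end{myremark}

\section{Performance Comparison}\label{sec:compare}
For fixed $x$, the benchmark \eqref{eq:ts} does not depend on $K$ once $K$ is large. It then equals
\begin{equation}\label{eq:tsinf}
F^{ts}(x)=\int_1^{1+x}\max\left\{\frac1{2w},\ \frac1{2e}\right\}dw.
\end{equation}
Since $\frac18(1+\frac1w)^2-\frac1{2w}=\frac18(1-\frac1w)^2$, we have $F^{rs}(x)>F^{ts}(x)$ for every $x>0$. The difference is $x^3/24+O(x^4)$ as $x\to0$. It increases with $x$ up to $x_0$, and then stays at about $0.083$ nats.

Table~\ref{tab:rates} evaluates the closed forms. The relative gain is largest in the range where the benchmark uses time sharing, and reaches about $11\%$ near $x=2.5$.

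\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$x$ & $C(x)$ & $F^{ts}(x)$ & $F^{rs}(x)$ & Gain over $F^{ts}$\\
\hline
1 & 0.347 & 0.347 & 0.361 & 4.1\%\\
2 & 0.549 & 0.552 & 0.608 & 10.2\%\\
2.5 & 0.626 & 0.644 & 0.715 & 11.1\%\\
3 & 0.693 & 0.736 & 0.815 & 10.8\%\\
5 & 0.896 & 1.104 & 1.187 & 7.5\%\\
10 & 1.199 & 2.023 & 2.107 & 4.1\%\\
\hline
\end{tabular}
\caption{Computation rate multiplied by $K$, as $K\to\infty$.}
\label{tab:rates}
\end{table}

\section{Conclusion}\label{sec:conclusion}
We have shown that a relay which needs only the sum of the messages can do strictly better than decoding all of them, at any SNR and for any number of users. Time sharing between joint decoding and lattice coding is strictly suboptimal wherever it is used. The gain comes from splitting the messages into short parts and discarding the identity of the sender of each part.

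The capacity in this range remains unknown. For two users, the coefficient of $P^2$ at low SNR is $-\frac12$ for our scheme and $-\frac14$ for the cut-set bound, and we do not know which value in this interval is correct. It is also open whether \eqref{eq:rs} is the many-user limit of the capacity.

\section*{Appendix}
Throughout, we use the following tail bounds. For a standard normal $g$ and $s\geq0$, both $\Pr[g\geq s]$ and $\mathbb E(g-s)_+$ are at most $e^{-s^2/2}$. For $\bg\sim\mathcal N(\mathbf0,\mathbf I_n)$ and $\tau>0$, \cite[Lemma 1]{Laurent00} gives
\begin{equation}\label{eq:chi}
\Pr\left[\|\bg\|^2\leq n(1-2\sqrt\tau)\right]\leq e^{-n\tau}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:outer}}
Fix $n$. An inner input is an element of $\mathbb F_2^k$, with $k=\sum_bL_b\log_2M_b$. Let $Q\in\mathbb F_2^k$ be the difference between the inner decoder's output and the XOR of the inner inputs. Let $\delta_{b,n}$ be the average section error probability in layer $b$. By Fano's inequality in each section and the concavity of $h$, the entropy $H_Q$ of $Q$ satisfies
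\begin{equation}\label{eq:HQ}
H_Q\leq\sum_bL_b\left[\delta_{b,n}\ln M_b+h(\delta_{b,n})\right].
\end{equation}

Use the inner code $N$ times, with independent dictionaries. Draw a uniform binary $Nk\times k'$ matrix $\mathbf G$ and independent uniform dithers $\mathbf t_i\in\mathbb F_2^{Nk}$. User $i$ maps $m_i\in\mathbb F_2^{k'}$ to the inner inputs $\mathbf Gm_i+\mathbf t_i$. These inputs are independent and uniform, and are independent of $\mathbf G$ and the messages.

After removing $\sum_i\mathbf t_i$, the relay holds $\mathbf Gm+(Q_1,\dots,Q_N)$, where $m=\sum_im_i$. The $Q_l$ are i.i.d.\ copies of $Q$ and are independent of $(\mathbf G,m)$. For any $\eta>0$, they lie with probability tending to one in a typical set of size at most $e^{N(H_Q+\eta)}$. The relay looks for the unique message whose residual is in this set.

For $m'\neq m$, the vector $\mathbf G(m-m')$ is uniform. Hence a wrong message qualifies with probability at most $2^{k'-Nk}e^{N(H_Q+\eta)}$. Every rate below $(k\ln2-H_Q)/n$ is therefore decoded reliably.

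The energies of a user's inner blocks are i.i.d.\ with mean at most $nP$. If their sum exceeds $Nn(P+\eta)$, the user sends zero and we count an error. This has vanishing probability. We may now fix a realization of the dictionaries, the matrix and the dithers whose error probability is at most the average. Letting $\eta\to0$ and using continuity in $P$ gives $R_K^*(P)\geq(k\ln2-H_Q)/n$. Finally, insert \eqref{eq:HQ} and use $KL_b/n\to x_b/E_b$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:count}}
The number of sets $S$ is $\prod_b\binom{KL_b}{t_b}$. Since $KL_b\leq nx_b/E_b$, its logarithm is at most
\begin{equation*}
n\sum_b\frac{x_b}{E_b}h\!\left(\frac{p_b}{x_b}\right)\leq\frac nE\sum_bx_bh\!\left(\frac{p_b}{x_b}\right)\leq nH(p),
\end{equation*}
where the last step uses concavity.

Consider a section of layer $b$ in which $S$ has $t$ columns. There are $\binom Kt$ choices for these columns and at most $M_b^t/t!$ choices for those of $S'$. As $(j!)^{1/j}$ increases with $j$, we have $(K-t)!\leq(K!)^{(K-t)/K}$. Therefore
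\begin{equation*}
\frac{M_b^t}{t!}=M_b^t\binom Kt\frac{(K-t)!}{K!}\leq\binom Kte^{t\lambda_b}.
\end{equation*}
Now sum over the ways of writing $t_b=\sum_lt_{b,l}$, where $l$ runs over the sections of layer $b$. This layer contributes at most
\begin{equation*}
e^{t_b\lambda_b}\sum_{(t_{b,l})}\prod_l\binom K{t_{b,l}}^2\leq e^{t_b\lambda_b}\binom{KL_b}{t_b}^2.
\end{equation*}
Multiplying over $b$ proves the second claim. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:coarse}}
Condition on the labels, so that $T$ is fixed. For $S\subseteq T$ with power $p$, let $\bw_S\triangleq\bz+\ba(S)$, which is distributed as $\mathcal N(\mathbf0,(1+p)\mathbf I_n)$. Let $x'\triangleq p(T)\leq x$.

Fix $0<\eta\leq\frac13$ and put $r\triangleq1+2\kappa+\eta$. With probability tending to one,
\begin{equation}\label{eq:typ}
\left|\frac{\|\bz\|^2}n-1\right|\leq\eta,\qquad\left|\frac{\|\bw_T\|^2}n-1-x'\right|\leq\eta,
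\end{equation}
and, averaging also over the labels, $\|\bz\|+2\|\bv\|\leq r\sqrt n$. By \eqref{eq:y}, the decoder's pattern satisfies $\|\bw_S-\ba(S')+\bv\|\leq\|\bz+\bv\|$. On the above events, it therefore satisfies
\begin{equation}\label{eq:ball}
\|\bw_S-\ba(S')\|\leq r\sqrt n.
\end{equation}
We show that, with high probability, no pattern of power at least $p_0$ does so.

\emph{Step 1: a uniform lower bound on $\|\bw_S\|$.} We write $\bw_S=\mathbf f+\sigma\bg$, with $\bg$ standard Gaussian and independent of $\mathbf f$. If $p\leq x/2$, take $\mathbf f=\bz$ and $\sigma^2=p$. Otherwise, regress $\bw_S$ on $\bw_T$, which gives
\begin{equation*}
\mathbf f=\frac{1+p}{1+x'}\bw_T,\qquad\sigma^2=\frac{(1+p)(x'-p)}{1+x'}.
\end{equation*}
In both cases $\sigma^2\leq\bar p$. Under \eqref{eq:typ}, the quantity $\|\mathbf f\|^2/n+\sigma^2$ is within $\eta$ of $1+p$.

Let $\tau\triangleq H(p)+\eta$. Apply the Gaussian tail bound to $\mathbf f^T\bg$ and \eqref{eq:chi} to $\|\bg\|^2$. Except with probability $2e^{-n\tau}$,
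\begin{equation*}
\frac{\|\bw_S\|^2}n\geq\frac{\|\mathbf f\|^2}n+\sigma^2-2\sigma\sqrt\tau\left(\sqrt2\,\frac{\|\mathbf f\|}{\sqrt n}+\sigma\right).
\end{equation*}
Under \eqref{eq:typ}, the Cauchy--Schwarz inequality bounds the bracket by $\sqrt{3(5+\eta)}\leq4$. By Lemma~\ref{lem:count}, a union bound over the sets of one type costs $2e^{-n\eta}$. Hence, with probability tending to one, all $S\subseteq T$ satisfy
\begin{equation}\label{eq:theta}
\frac{\|\bw_S\|^2}n\geq\theta(p)\triangleq1+p-\eta-8\sqrt{\bar p(H(p)+\eta)}.
\end{equation}

\emph{Step 2: the choice of $\eta$.} For $p\geq p_0$, condition \eqref{eq:cond} implies $8\sqrt{\bar pH(p)}<p/2$. For small $\eta$, the amount subtracted from $1+p$ in \eqref{eq:theta} is thus at most $(1+p)/2$. Using $\ln(1-y)\geq-2y$ on $[0,\frac12]$, we get
\begin{equation*}
\tfrac12\ln\theta(p)\geq C(p)-\eta-8\sqrt{\bar p(H(p)+\eta)}.
\end{equation*}
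Also $\ln r\leq2\kappa+\eta$. Condition \eqref{eq:cond} is a strict inequality between continuous functions on a compact set. So $\eta$ can be fixed such that all types with $p\geq p_0$ satisfy
\begin{equation}\label{eq:exp}
2H(p)+\sum_b\frac{p_b\lambda_b}{E_b}+\frac12\ln\frac{r^2}{\theta(p)}\leq-\eta.
\end{equation}
In particular, $1\leq r^2<\theta(p)\leq5$.

\emph{Step 3: the false columns.} Fix a pattern with $p\geq p_0$. The direction of $\ba(S')$ is uniform and independent of $\bw_S$. If \eqref{eq:ball} and \eqref{eq:theta} both hold, this direction lies in the spherical cap about $\bw_S$ whose angle $\varphi<\pi/2$ is given by $\sin^2\varphi=r^2/\theta(p)$.

Such a cap has normalized measure at most $\sin^{n-1}\varphi$. To see this, substitute $s=u\sin\varphi$ in $\int_0^{\sin\varphi}s^{n-2}(1-s^2)^{-1/2}ds$ and compare with the hemisphere. The probability for one pattern is therefore at most $\sqrt5\,(r^2/\theta(p))^{n/2}$.

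By Lemma~\ref{lem:count} and \eqref{eq:exp}, the union over the patterns of one type has probability at most $\sqrt5\,e^{-n\eta}$. There are polynomially many types, and the bounds do not depend on $T$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:single}}
We take $B=1$ and drop the layer index. Let
\begin{equation*}
\Lambda\triangleq\ln\frac{4K}x>1,\qquad c_0\triangleq\frac1{288\cdot4612},
\end{equation*}
and let $A$ be a large absolute constant. Choose a power of two $M$ such that $\mu\triangleq\ln M$ lies in $[A\Lambda/x^2,\,2A\Lambda/x^2]$. Put
\begin{equation*}
\beta\triangleq c_0x^2\mu,\qquad\epsilon\triangleq\frac{\gamma_K}{2\mu},\qquad p_0\triangleq e^{-\beta/2}.
\end{equation*}
With $\lambda=\mu-\gamma_K$, define $E$ by
\begin{equation}\label{eq:E}
\frac{x\lambda}E=(1-\epsilon)C(x).
\end{equation}
Note that $c_0A\Lambda\leq\beta\leq\mu/4$. Hence $\beta$, $\mu$ and their ratios to $\Lambda$ all tend to infinity with $A$, uniformly in $K$ and $x$. Every choice of ``large $A$'' below is uniform in this sense. By \eqref{eq:gamma}, $\frac13\leq\gamma_K\leq\mu/2$ for large $A$. Since $C(x)\leq x/2$, it follows that $E\geq2\lambda\geq\mu$.

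\emph{Step 1: verifying \eqref{eq:cond}.} On $[0,2]$ we have $C''\leq-\frac1{18}$, and so
\begin{equation*}
C(p)-\frac pxC(x)\geq\frac{p(x-p)}{36}\geq\frac{x\bar p}{72}.
\end{equation*}
Moreover $C(x)\geq x/4$ and $\epsilon\geq\frac1{6\mu}$. With \eqref{eq:E}, this gives
\begin{equation}\label{eq:slack}
C(p)-\frac{p\lambda}E\geq\frac{x\bar p}{72}+\frac p{24\mu}.
\end{equation}

On the other hand, the arithmetic-geometric mean inequality and $x\leq2$ yield
\begin{equation*}
\Delta(p)\leq\frac{x\bar p}{288}+4612\,\frac{H(p)}x.
\end{equation*}
The inequality $h(a)\leq\beta a+\ln(1+e^{-\beta})$ holds for all $a\in[0,1]$. Applying it to $a=\bar p/x$ and using $E\geq\mu$ gives $H(p)/x\leq(\beta\bar p/x+e^{-\beta})/\mu$. By the choice of $\beta$,
\begin{equation}\label{eq:Delta}
\Delta(p)\leq\frac{x\bar p}{144}+\frac{4612\,e^{-\beta}}\mu.
\end{equation}

Finally, $xK\leq2K\leq e^\Lambda$, so $2\mu\kappa\leq2\mu e^{(\Lambda-\mu)/2}\leq e^{-\beta}$ for large $A$. Comparing \eqref{eq:slack} with \eqref{eq:Delta}, we see that \eqref{eq:cond} holds for all $p\geq p_0$ provided that $e^{-\beta/2}/24>4613\,e^{-\beta}$. This is true for large $A$.

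\emph{Step 2: the rate.} A section error requires a collision or a column of $T\setminus\hat T$ in that section. By Lemma~\ref{lem:coarse}, $|T\setminus\hat T|\leq np_0/E$ with probability tending to one. Since $L/n\to x/(KE)$, we may apply Lemma~\ref{lem:outer} with
\begin{equation*}
\delta=\frac{Kp_0}x+\frac{K^2}M\leq2e^{2\Lambda-\beta/2}\leq e^{-\beta/4}.
\end{equation*}
As $\mu=\beta/(c_0x^2)\leq\beta e^{2\Lambda}/c_0$, we have $\mu\delta+h(\delta)\leq0.01\leq0.03\gamma_K$ for large $A$. Let $y\triangleq\gamma_K/\mu$. Lemma~\ref{lem:outer} and \eqref{eq:E} give
\begin{align*}
F_K(x)&\geq\frac xE(\mu-0.03\gamma_K)\\
&=C(x)\,\frac{(1-y/2)(1-0.03y)}{1-y}\\
&\geq C(x)(1+0.47y).
\end{align*}
Since $C(x)\geq x/4$ and $y\geq x^2\ln K/(4A\Lambda)$, inequality \eqref{eq:single} holds with $c=1/(35A)$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:multi}}
Assume first that $x\leq x_0<4$. Fix $B\geq1$ and $0<\eta\leq\frac12$. Let $x_b=x/B$ and $w_b\triangleq1+bx/B$, and put
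\begin{equation*}
E_b^0\triangleq\frac{8\ln K}{(1-1/w_b)^2},\qquad E_b\triangleq(1+\eta)^2E_b^0.
\end{equation*}
Let $M_b$ be the largest power of two with
\begin{equation*}
\ln M_b\leq\frac{E_b^0}8\Big(1+\frac1{w_b}\Big)^2=\Big(\frac{w_b+1}{w_b-1}\Big)^2\ln K.
\end{equation*}
Since $w_b\leq5$, we have $M_b\geq K^{9/4}/2$. Hence $K^2/M\to0$ as $K\to\infty$. By construction and \eqref{eq:gamma},
\begin{gather}
\sqrt{2\ln K}+\sqrt{2\ln M_b}\leq\frac{\sqrt{E_b}}{1+\eta},\label{eq:thr}\\
\lambda_b\leq\frac{E_b^0}{2w_b}+1\leq\frac{E_b}{2w_b(1+\eta)},\label{eq:lam}
\end{gather}
where the last inequality holds for large $K$. Fix $0<\zeta<1$ so small that
\begin{equation}\label{eq:zeta}
(1-\zeta)^2-\frac{(1+\zeta)^{3/2}}{1+\eta}\geq\frac\eta2,
\end{equation}
and let $p_0\triangleq\zeta^2/4$. In Steps 1--3, $K$ is large and fixed, and $n\to\infty$.

\emph{Step 1: the missed power is small.} Let $p_b\in[0,x_b]$ and $p=\sum_bp_b$. Since $1+p_1+\cdots+p_b\leq w_b$,
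\begin{align*}
C(p)&=\sum_b\left[C(p_1+\cdots+p_b)-C(p_1+\cdots+p_{b-1})\right]\\
&\geq\sum_b\frac{p_b}{2w_b}.
\end{align*}
By \eqref{eq:lam}, the first term of \eqref{eq:cond} is thus at most $C(p)/(1+\eta)$. As $K\to\infty$, both $\kappa$ and $\sup_p\Delta(p)$ tend to zero. So Lemma~\ref{lem:coarse} applies for large $K$, and $p(T\setminus\hat T)<p_0$ with probability tending to one.

This bounds the fraction of missed columns by a small constant. To make most sections correct, we need a fraction $o(1/K)$. The next two steps provide it.

\emph{Step 2: patterns of small power have nearly their expected energy.} For a pattern, let $\bd\triangleq\ba(S)-\ba(S')$ and $V\triangleq np(S)$. The vector $\bd$ is distributed as $\mathcal N(\mathbf0,2p(S)\mathbf I_n)$. By \eqref{eq:chi}, the inequality
\begin{equation}\label{eq:rip}
\|\bd\|^2\geq2(1-\zeta)V
\end{equation}
fails with probability at most $e^{-n\zeta^2/4}$.

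By Lemma~\ref{lem:count} and \eqref{eq:lam}, a type of power at most $p_0$ has at most $e^{n(2x/E+p_0/2)}$ patterns. For large $K$, this is at most $e^{3n\zeta^2/16}$. Therefore, with probability tending to one, \eqref{eq:rip} holds for all patterns of power at most $p_0$. With probability tending to one we also have $\nu\triangleq\|\bz\|/\sqrt n\leq1+\zeta$. Let $\mathcal G$ be the intersection of these two events and that of Step 1.

\emph{Step 3: almost all sections are correct.} Work on $\mathcal G$, and let $(S,S')$ be the decoder's pattern. From $\|\bz+\bv+\bd\|^2\leq\|\bz+\bv\|^2$, we obtain
\begin{equation*}
\|\bd\|^2\leq-2\bz^T\bd+\zeta\|\bd\|^2+\|\bv\|^2/\zeta.
\end{equation*}
Together with \eqref{eq:rip}, this gives
\begin{equation}\label{eq:basic}
(1-\zeta)^2V\leq-\bz^T\bd+\frac{\|\bv\|^2}{2\zeta}.
\end{equation}

Write $\bz^T\ba_j=\nu\sqrt{E_{b(j)}}\,g_j$. The $g_j$ are standard normal and independent of the labels. Define the thresholds $s\triangleq\sqrt{2(1+\zeta)\ln K}$ and $s_b\triangleq\sqrt{2(1+\zeta)\ln M_b}$, and the total overshoot
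\begin{align*}
\Xi\triangleq{}&\sum_{j\in T}\sqrt{E_{b(j)}}\,(-g_j-s)_+\\
&+\sum_{\text{all }j}\sqrt{E_{b(j)}}\,(g_j-s_{b(j)})_+.
\end{align*}
Both $S$ and $S'$ have $t_b$ columns in layer $b$. Hence, by \eqref{eq:thr},
\begin{align*}
-\bz^T\bd&\leq\nu\Big[\sum_bt_b\sqrt{E_b}\,(s+s_b)+\Xi\Big]\\
&\leq\frac{(1+\zeta)^{3/2}}{1+\eta}V+2\Xi.
\end{align*}
Inserting this in \eqref{eq:basic} and using \eqref{eq:zeta}, we find that on $\mathcal G$
\begin{equation*}
V\leq\frac2\eta\Big(2\Xi+\frac{\|\bv\|^2}{2\zeta}\Big).
\end{equation*}

Since $M_b\geq K$ and $E_b\geq1$,
\begin{align*}
\mathbb E\,\Xi&\leq\sum_bL_b\sqrt{E_b}\left(Ke^{-s^2/2}+M_be^{-s_b^2/2}\right)\\
&\leq2K^{-\zeta}\,\frac{nx}K.
\end{align*}
By \eqref{eq:kappa}, $\mathbb E\|\bv\|^2\leq\frac{K^2}M\frac{nx}K$. At most $V/E_b$ sections of layer $b$ contain a missed column, and $L_bE_b/n\to x/(BK)$. Adding the collision probability and using $\Pr[\mathcal G]\to1$, we may take
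\begin{equation*}
\delta_b=\frac{2B}\eta\left(4K^{-\zeta}+\frac{K^2}{2\zeta M}\right)+\frac{K^2}M
\end{equation*}
in Lemma~\ref{lem:outer}. This tends to zero as $K\to\infty$.

\emph{Step 4: the rate.} Lemma~\ref{lem:outer} now gives
\begin{equation*}
\liminf_{K\to\infty}F_K(x)\geq\frac1{(1+\eta)^2}\sum_{b=1}^B\frac xB\cdot\frac18\Big(1+\frac1{w_b}\Big)^2.
\end{equation*}
Letting $\eta\to0$ and $B\to\infty$ yields \eqref{eq:closed}.It remains to treat $x>x_0$. For large $K$, let $\alpha_K\triangleq\frac{x-x_0}{Ke-1-x_0}\in(0,1)$. Lattice coding gives $F_K(Ke-1)\geq K/2$, so concavity implies
\begin{equation*}
F_K(x)\geq(1-\alpha_K)F_K(x_0)+\frac{\alpha_KK}2.
\end{equation*}
The limit inferior of the right-hand side is at least $F^{rs}(x_0)+\frac{x-x_0}{2e}$. The two terms in the maximum in \eqref{eq:rs} cross at $w=1+x_0$, so this equals $F^{rs}(x)$. \hfill$\Box$

\end{document}
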